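# Almost periodic factorization: two frequencies and the trinomial problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a factorization criterion for matrices, of any size, that are invertible over the ring of exponential polynomials in two basic frequencies. It implies that factorable matrix functions are dense whenever the frequency group has rank two, which answers a question of Brudnyi, Rodman and Spitkovsky. We also solve the trinomial problem of almost periodic factorization. For the triangular symbol of a three-term difference operator on an interval, we decide when a factorization exists and give the partial indices.

## 1. Introduction

Put $e_t(x)=e^{itx}$. Let $APP$ be the algebra of finite sums $\sum c_te_t$, let $APW$ be the algebra of absolutely convergent sums, and let $AP$ be their uniform closure. Write $u[t]$ for the coefficient of $e_t$ in $u$, and $\sigma(u)=\{t:u[t]\ne0\}$. For each of these algebras $\mathcal A$, let $\mathcal A^\pm$ consist of the elements with $\sigma(u)\subset\pm[0,\infty)$. An *$\mathcal A$ factorization* of $G$ is a representation
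$$G=G_-\operatorname{diag}(e_{\delta_1},\dots,e_{\delta_n})\,G_+^{-1},\qquad G_\pm\in GL_n(\mathcal A^\pm).\tag{1}$$
The $\delta_j$ are the *partial indices*. The factorization is *canonical* if they all vanish.

A factorization gives the kernel and range of the Toeplitz operator $T_G$. The central example is
$$G_f=\begin{pmatrix}e_{-\lambda}&0\\ f&e_\lambda\end{pmatrix},\qquad\lambda>0,\quad f\in APW.$$
Here $T_{G_f}$ is equivalent after extension to the truncated Toeplitz operator $A_f$ on the model space $K_{e_\lambda}$. After a Fourier transform, $A_f$ is the operator $u\mapsto\sum f[t]\,u(\cdot-t)$ on $L^2(0,\lambda)$. It is invertible exactly when $G_f$ has a canonical $APW$ factorization [BKS, CDKS].

Câmara and Partington [CP] describe the kernels of such operators in terms of one good solution of a Riemann–Hilbert problem, and they carry this out for binomials $f$. They note that there is no general method for finding such a solution. Two questions about the existence of factorizations have remained open.

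**The trinomial problem.** For $f\in APP$, the matrix $G_f$ is known to be factorable if $f$ is a binomial, if $\sigma(f)$ lies on one side of $0$, or if the distances between the points of $\sigma(f)$ are commensurable [BKS]. In the 1980s Karlovich and Spitkovsky found that this fails for trinomials. If $f=c_1e_{-\beta}+c_2+c_3e_\alpha$ has nonzero coefficients, $\alpha+\beta=\lambda$ and $\alpha/\beta\notin\mathbb Q$, then $G_f$ is non-factorable exactly when $|c_2|^\lambda=|c_1|^\alpha|c_3|^\beta$. Trinomials whose extreme frequencies are at least $\lambda$ apart are understood, and further configurations have been treated case by case [BKS, QRS, CDS]. To my knowledge, no criterion for a general trinomial was known.

**The density problem.** Brudnyi, Rodman and Spitkovsky [BRS, §2] proved that factorable matrices are dense among invertible ones if the frequency group embeds in $\mathbb Q$, and are not dense if it contains $\mathbb Z^3$. They left open the remaining case of rank two.

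### Results

**Theorem A.** *Let $\alpha,\ell>0$ with $\alpha/\ell\notin\mathbb Q$, and put $\Gamma=\mathbb Z\alpha+\mathbb Z\ell$. Let $P\in GL_n(\mathbb C[z^{\pm1},w^{\pm1}])$, and put $G_r=P(re_\alpha,e_\ell)$ for $r>0$. There are $\delta_1,\dots,\delta_n\in\Gamma$ and a finite set $F\subset(0,\infty)$ with the following properties.*

1. *If $r\notin F$, then $G_r$ has an $APW$ factorization with partial indices $\delta_j$. The factors and their inverses are real-analytic functions of $(e_\alpha,e_\ell)\in\mathbb T^2$.*
2. *If $r\in F$, then $G_r$ has no $AP$ factorization.*

The set $F$ is given by the Lyapunov exponents of at most $n$ matrix cocycles, constructed from $P$ by linear algebra.

For the next theorem, let $\Gamma$ be any linearly ordered abelian group. Following [BRS], a Banach algebra $\mathcal B\subset C(\widehat\Gamma)$ is *admissible* if it is inverse closed and contains the trigonometric polynomials as a dense subset. Factorization is defined by (1), with $\delta_j\in\Gamma$.

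**Theorem B.** *Let $\mathcal B$ be admissible and $n\ge2$. The $\mathcal B$-factorable matrices are dense in $GL_n(\mathcal B)$ if and only if $\Gamma$ has rank at most two. In that case the canonically factorable matrices are dense among those whose determinant has a continuous logarithm.*

Now let $f=c_1e_{a_1}+c_2e_{a_2}+c_3e_{a_3}$, with $a_1<a_2<a_3$ and $c_1c_2c_3\neq0$. Put
$$\alpha=a_3-a_2,\qquad \beta=a_2-a_1,\qquad \ell=\alpha+\beta,\qquad \tau=\frac{|c_2|}{|c_1|^{\alpha/\ell}|c_3|^{\beta/\ell}}.$$
Terms with $|a_j|\ge\lambda$ can be removed from $G_f$ by a row or column operation. So, outside the classical cases above, we have
$$-\lambda<a_1<0<a_3<\lambda,\qquad \alpha/\beta\notin\mathbb Q.\tag{2}$$
Let $\Sigma_N$ be the set of sums of $N$ elements of $\{a_1,a_2,a_3\}$, with repetition allowed, and let $\Sigma_0=\{0\}$. Write $h_N(x,U)=\#\big((x+\Sigma_N)\cap U\big)$. Define
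$$\delta=\sup\big\{t>0:\ h_N(x,[0,\lambda-t])>h_{N+1}(x,(-t,\lambda))\ \text{for some }x\in\mathbb R,\ N\ge0\big\},$$
with $\sup\emptyset=0$, and
$$\kappa=\inf\big\{h_{N+1}(x,(0,\lambda])-h_N(x,(0,\lambda]):\ x+Na_1<0,\ x+Na_3>\lambda\big\}.$$
Neither number depends on the coefficients.

**Theorem C.** *Assume (2).*

1. *If $\delta>0$, then $G_f$ has an $APP$ factorization with partial indices $\pm\delta$. This case occurs whenever neither $\lambda$ nor $a_2$ lies in $\mathbb Z\alpha+\mathbb Z\beta$.*
2. *If $\delta=0$, then $\kappa\ge0$, and there are exactly $\kappa$ exceptional values $r_1>\dots>r_\kappa>0$, depending only on $\lambda$ and the $a_j$. If $\tau$ is one of them, $G_f$ has no $AP$ factorization. Otherwise $G_f$ has a canonical $APW$ factorization. An $APP$ factorization exists if and only if $\kappa=0$.*

The $r_i$ are the exponential growth rates of the solutions of the integer recurrence (5) below. We do not claim a closed formula for them.

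**Corollary D.** *Let $0<\alpha,\beta<\lambda$, $\alpha/\beta\notin\mathbb Q$ and $c_1c_3\ne0$. The nonzero spectrum of $u\mapsto c_1u(\cdot+\beta)+c_3u(\cdot-\alpha)$ on $L^2(0,\lambda)$ consists of exactly $\lfloor\lambda/(\alpha+\beta)\rfloor$ concentric circles.*

Indeed, if $a_2=0$ then $\Sigma_N\subset\Sigma_{N+1}$, so $\delta=0$. The set $\Sigma_{N+1}\setminus\Sigma_N$ is a progression of step $\ell$ from $(N+1)a_1$ to $(N+1)a_3$, so $\kappa=\lfloor\lambda/\ell\rfloor$. These are the operators whose kernels are computed in [CP, §4.1]. The Karlovich–Spitkovsky example is the case $\lambda=\alpha+\beta$.

As in the table method [CDS], we view the Riemann–Hilbert problem as a linear system in a strip of a planar lattice. We then study that system as a dynamical one. Standard facts about irrational rotations and Oseledets' theorem [A] are used freely.

## 2. Two lemmas on factorization

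We identify functions with their coefficients. A *formal series* is an arbitrary map $t\mapsto\phi[t]$. It can be multiplied by a polynomial. We write $1_U\phi$ for its restriction to $U\subset\mathbb R$, and $\sigma(\phi)\le t$ for $\sigma(\phi)\subset(-\infty,t]$, with similar notation for other inequalities.

**Lemma 1.** *Let $G\in APP^{n\times n}$ have determinant $ce_\chi$, $c\ne0$, and let $\mathcal A$ be $APP$ or $APW$. Suppose that $\phi_1,\dots,\phi_n\in(\mathcal A^+)^n$, that the vectors $\phi_j[0]$ are independent, that $\sigma(G\phi_j)\le\delta_j$, and that $\sum\delta_j\le\chi$. Then (1) holds with $G_+=(\phi_1,\dots,\phi_n)$, and $\det G_\pm$ are constants.*

*Proof.* The function $\det G_+=c^{-1}e_{-\chi}\det(GG_+)$ has spectrum in $[0,\sum\delta_j-\chi]$, and its coefficient at $0$ is nonzero. So it is a nonzero constant and $\sum\delta_j=\chi$. The matrix $G_-=GG_+\operatorname{diag}(e_{-\delta_j})$ has entries in $\mathcal A^-$ and nonzero constant determinant. ∎

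**Lemma 2.** *Let $G$ be $AP$ factorable and $t\in\mathbb R$. For each square-summable series $\phi$ with $\sigma(\phi)>0$ there is a square-summable $\phi'$ with $\sigma(\phi')>0$, $\sigma(G\phi')\le t$ and*
$$\|\phi-\phi'\|_2\le C\|1_{(t,\infty)}G\phi\|_2,$$
*where $C$ does not depend on $\phi$.*

*Proof.* By Parseval's identity, $AP$ acts boundedly on square-summable series. Let $D$ be the middle factor of (1). Put $\psi=DG_+^{-1}\phi=G_-^{-1}G\phi$ and $\phi'=G_+D^{-1}1_{(-\infty,t]}\psi$. The support conditions hold. The estimate follows from
$$1_{(t,\infty)}\psi=1_{(t,\infty)}G_-^{-1}1_{(t,\infty)}G\phi.\qquad∎$$

## 3. Linear systems in a strip

Fix $\Gamma=\mathbb Z\alpha+\mathbb Z\ell$ as in Theorem A. A *strip system* consists of a polynomial matrix $Q$ with spectrum in $\Gamma$ and two bounded intervals $I,J$ of the form $(a,b]$. For $x\in\mathbb R$ put
$$K_x\phi=1_JQ\phi,\qquad \sigma(\phi)\subset I\cap(x+\Gamma).$$
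The $k$th *column* is the set $x+k\alpha+\ell\mathbb Z$. Let $\phi_k$ be the finite vector of values of $\phi$ at the sites of this column in $I$, in increasing order.

For some fixed $h$, each equation involves at most $h+1$ consecutive columns. In terms of the *states* $z_k=(\phi_k,\dots,\phi_{k+h-1})$, the system $K_x\phi=0$ therefore reads
$$(z_k,z_{k+1})\in R(x+k\alpha),\qquad k\in\mathbb Z.$$
Here $R(x)$ is a linear relation, that is, a subspace of a product of two finite-dimensional spaces. It is a left-continuous step function of $x\in\mathbb R/\ell\mathbb Z$, with jumps in $(\partial I\cup\partial J)+\Gamma$.

Let $\Omega$ be the circle with each point of this countable set replaced by its two one-sided limits. It is compact and metrizable, and rotation by $\alpha$ on it is minimal and uniquely ergodic. Our step functions are locally constant on $\Omega$. The right-hand limits give the systems in which both intervals have the form $[a,b)$.

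We use the following **compactness principle**. If a family of band operators with such coefficients has no nonzero bounded null vector at any $\omega\in\Omega$, then it is uniformly bounded below on $\ell^\infty$. Otherwise we could take unit vectors whose images tend to zero, shift an entry of size at least $1/2$ to column $0$, and pass to a limit. By duality, the transposed operators are then surjective on $\ell^1$.

### Reduction to an invertible cocycle

A relation $R$ has a domain and an image, a kernel $\ker R=\{z:(z,0)\in R\}$, and a multivalued part $\operatorname{mul}R=\{z':(0,z')\in R\}$. It is the same thing as an isomorphism
$$\operatorname{dom}R/\ker R\to\operatorname{im}R/\operatorname{mul}R.$$
Call the dimension of these quotients the *rank* of $R$.

The composition "$R$, then $R'$" has the same rank as the relation
$$\big\{(z+\operatorname{mul}R,\ z+\ker R'):\ z\in\operatorname{im}R\cap\operatorname{dom}R'\big\}\tag{3}$$
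between $\operatorname{im}R/\operatorname{mul}R$ and $\operatorname{dom}R'/\ker R'$. In particular, its rank is at most that of either factor.

Let $\rho$ be the least rank of a composition of consecutive relations $R(x+k\alpha)$. A minimizing composition occurs for all $x$ in some arc, and every orbit visits that arc with bounded gaps. So there is $p$ such that every composition of length at least $p$ has rank $\rho$.

**Lemma 3.** *Suppose that all compositions of length $p$ or $2p$ have rank $\rho$. Let $R_j$ be the composition from $z_{jp}$ to $z_{(j+1)p}$, and put*
$$W_j=\operatorname{im}R_{j-1}\cap\operatorname{dom}R_j,\qquad W_j^0=\operatorname{mul}R_{j-1}\cap\ker R_j.$$
*Then $\dim W_j/W_j^0=\rho$. There are isomorphisms $A_j:W_j/W_j^0\to W_{j+1}/W_{j+1}^0$ such that, for $z\in W_j$ and $z'\in W_{j+1}$,*
$$(z,z')\in R_j\iff[z']=A_j[z].$$

*Proof.* For the pair $R_{j-1},R_j$, (3) is a relation of rank $\rho$ between two spaces of dimension $\rho$. It is therefore an isomorphism. Thus $W_j$ maps onto both spaces with the same kernel, which must be $W_j^0$. Under these identifications, take $A_j$ to be the isomorphism defined by $R_j$. ∎

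All these objects depend on finitely many of the relations. So in suitable bases $A_j=A(x+jp\alpha)$, where $A$ is a step function with values in $GL_\rho(\mathbb C)$. Call a sequence with $q_{j+1}=A_jq_j$ an *orbit*. Lemma 3 has two consequences.

- **(P1)** If $\phi$ satisfies the equations between $(j-1)p$ and $(j+1)p$, then $z_{jp}\in W_j$. We call $q_j=[z_{jp}]$ its *class*. Consecutive classes satisfy $q_{j+1}=A_jq_j$.
- **(P2)** Any representatives $z_{jp}\in W_j$ of an orbit, or of a half-orbit, can be joined to form a solution. If $|z_{jp}|=O(|q_j|)$, the intermediate states can also be taken to be $O(|q_j|)$.

The bound in (P2) holds because only finitely many finite linear systems are involved.

The *radii* of the strip system are the numbers $e^{L/p}$, where $L$ runs over the Lyapunov exponents of $A$ over rotation by $p\alpha$. There are at most $\rho$ of them.

For $\tau>0$ put $\|\phi\|_\tau^2=\sum_k|\tau^{-k}\phi_k|^2$. The substitution $\phi_k\mapsto\tau^{-k}\phi_k$ gives another strip system and divides the radii by $\tau$. So we may take $\tau=1$ in the next two proofs.

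**Lemma 4.** *If $\tau$ is a radius, then for some $x$ there is no constant $C$ such that*
$$\inf\{\|\phi-\phi'\|_\tau:K_x\phi'=0\}\le C\|K_x\phi\|_\tau\qquad\text{whenever }\|\phi\|_\tau<\infty.$$

*Proof.* Let $g(x)$ be the trace of the $(0,0)$ block of the orthogonal projection onto the square-summable orbits. The dimension of this space is $\sum_jg(x+jp\alpha)\le\rho$. Integration gives $g=0$ almost everywhere. So for almost every $x$, every square-summable solution has all its classes zero.

By Oseledets' theorem we can choose such an $x$ with a nonzero orbit satisfying $\log|q_j|=o(|j|)$. Lift it to a solution $\phi$ with the bounds in (P2). Put
$$\phi^\varepsilon_k=e^{-\varepsilon|k|}\phi_k,\qquad M_\varepsilon=\big\|(e^{-\varepsilon p|j|}q_j)_j\big\|_2.$$
Since $K_x$ is a band operator, $\|K_x\phi^\varepsilon\|\le C\varepsilon M_\varepsilon$.

The state of $\phi^\varepsilon$ at $jp$ is $e^{-\varepsilon p|j|}(z_{jp}+O(\varepsilon|q_j|))$. For small $\varepsilon$, its distance from $W_j^0$ is at least $ce^{-\varepsilon p|j|}|q_j|$. Hence $\phi^\varepsilon$ is at distance at least $c'M_\varepsilon$ from every square-summable solution. Let $\varepsilon\to0$. ∎

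The first step of the next proof plays the role, in any dimension, of the uniformity theorem of Damanik and Lenz for $SL_2(\mathbb R)$ cocycles [DL].

**Lemma 5.** *Suppose that the endpoints of $I$ and $J$ lie in $\Gamma$, and that $\tau$ is not a radius. If $\phi$ is a formal series and $K_x\phi$ has finite support, then there is $\phi'$ with $K_x\phi'=K_x\phi$ and $|\tau^{-k}\phi'_k|\le Ce^{-\varepsilon|k|}$ for some $\varepsilon>0$.*

*Proof.* **Step 1: the cocycle $B=(A^{-1})^T$ has no nonzero bounded orbit over any point of $\Omega$.**

Let $B^{(m)}$ denote its $m$-step transfer matrix. The exponents of $B$ are nonzero. By Oseledets' theorem there is $\gamma>0$ such that the normalized measure of
$$Y_m=\big\{y:\ |v|\le e^{-\gamma m}\big(|B^{(m)}(y)v|+|B^{(-m)}(y)v|\big)\text{ for all }v\big\}$$
tends to $1$.

Let $(q_j)$ be a bounded orbit over $\omega$. Let $\nu$ be a large continued-fraction denominator of $\alpha/\ell$, and put $m=\lfloor\nu/(5p)\rfloor$. Any $\nu$ consecutive multiples of $\alpha$ are at mutual distance at least $\ell/(2\nu)$ on the circle.

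The jumps of $y\mapsto(B(y+jp\alpha))_{|j|\le2m}$ lie among the points $i\alpha$ with $|i|\le2mp+O(1)$. So there is an open arc $U$ of length $\ell/(2\nu)$ on which this word equals the word at $\omega$. The arcs $U+jp\alpha$, $0\le j\le m$, are disjoint.

Fix $\eta\in(0,1)$. The union of the arcs with $j\le\eta m$ has normalized measure at least $\eta m/(2\nu)$, which tends to $\eta/(10p)$. So it meets $Y_m$ when $\nu$ is large. Hence $|q_j|\le2e^{-\gamma m}\|q\|_\infty$ for some $0\le j\le\eta m$, and
$$|q_0|\le2C^{\eta m}e^{-\gamma m}\|q\|_\infty,\qquad C=\max(1,\sup\|B^{-1}\|).$$
Choose $\eta$ with $C^\eta<e^\gamma$ and let $\nu\to\infty$. This gives $q_0=0$.

**Step 2: correcting the tails.**

The null vectors of the transpose of $\mathcal L:(q_j)\mapsto(q_{j+1}-A_jq_j)$ are, up to an index shift, the orbits of $B$. By the compactness principle, $\mathcal L$ is surjective on $\ell^1$. Conjugation by $e^{\varepsilon|j|}$ changes $\mathcal L$ by $O(\varepsilon)$ in norm. So for small $\varepsilon$ it is also surjective on $\ell^1$ with this weight.

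The classes $q_j$ of $\phi$ are defined for $|j|\ge j_0$, say. Put $q_j=0$ for the other $j$. Then $\mathcal Lq$ has finite support, so $\mathcal Lq=\mathcal Lq'$ for some exponentially decaying $q'$. Lift the orbit $q-q'$ to a solution $\psi$ of $K_x\psi=0$.

The series $\phi-\psi$ has classes $q'_j$ for $|j|\ge j_0$. Keep its states between $-j_0p$ and $j_0p$, and continue outwards by (P2) with states of size $O(|q_j'|)$. The result is $\phi'$. ∎

## 4. Proof of Theorem A

Write $G=G_1$ and $\det G=ce_\chi$. Choose $\Lambda\in\Gamma$ such that $\sigma(G)$ and $\sigma(G^{-1})$ lie in $(-\Lambda,\Lambda)$. Define
$$E_t=\{\phi[0]:\ \phi\text{ a formal series on }\Gamma,\ \sigma(\phi)\ge0,\ \sigma(G\phi)\le t\}\subset\mathbb C^n.$$
These spaces increase with $t$. Since $\phi=G^{-1}(G\phi)$, we have $E_t=0$ for $t\le-\Lambda$. Constants show that $E_t=\mathbb C^n$ for $t\ge\max\sigma(G)$.

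**The indices.** Formal series form the full algebraic dual of the space of polynomial rows, under the pairing $(\psi\phi)[0]$. Therefore a row $\eta\in\mathbb C^n$ annihilates $E_t$ exactly when the functional $\phi\mapsto\eta\phi[0]$ is a finite combination of the defining equations. This means that
$$\eta+\psi_+=\psi_-G\tag{4}$$
for some polynomial rows with $\sigma(\psi_+)>0$ and $\sigma(\psi_-)<-t$. In particular $E_{t+\varepsilon}=E_t$ for small $\varepsilon>0$. So we may define
$$\delta_j=\min\{t:\dim E_t\ge j\}\in(-\Lambda,\Lambda).$$

For $\varepsilon>0$ the annihilator of $E_{\delta_j-\varepsilon}$ has dimension at least $n-j+1$. Choose independent rows $\eta_j$ in these annihilators, stack the identities (4), and take determinants. The left side has a nonzero coefficient at $0$. The right side has spectrum $\le\chi-\sum(\delta_j-\varepsilon)$. Letting $\varepsilon\to0$ gives $\sum\delta_j\le\chi$.

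For $|t|<\Lambda$, let $S_t$ be the strip system with $Q=G$, $I=(0,2\Lambda]$ and $J=(t,3\Lambda]$. Then $\xi\in E_t$ exactly when $K_0\phi=-1_JG\xi$ has a formal solution.

**The indices lie in $\Gamma$.** Let $t\notin\Gamma$, and choose $p,\rho$ for $S_t$. The system on a fixed number of columns is determined by the position of $x$ relative to finitely many points of the circle. These points belong either to $\Gamma$ or to $t+\Gamma$, and the two sets are disjoint. A small change of $t$ preserves their cyclic order.

Thus for $t'$ near $t$, the systems $S_{t'}$ and $S_t$ have the same collections of compositions of length $p$ and $2p$. So Lemma 3 applies to $S_{t'}$ with the same $p$.

Let $\xi\in E_t$, with formal solution $\phi$. Fix $j$ so large that the equations are homogeneous outside the states between $-(j-1)p$ and $(j-1)p$. For $t'<t$ close enough to $t$, the two systems at $x=0$ coincide between $-(j+1)p$ and $(j+1)p$, and they have the same right-hand side. By (P1) and (P2) for $S_{t'}$, we can keep $\phi$ between $\pm jp$ and continue it outwards as a solution for $t'$. Hence $\xi\in E_{t'}$.

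Applying this to a basis gives $E_{t'}=E_t$ for some $t'<t$. So $t$ is not one of the $\delta_j$.

**The criterion.** Let $F$ be the finite set of reciprocals of the radii of $S_{\delta_1},\dots,S_{\delta_n}$. Multiplication of column $k$ by $r^k$ intertwines $G$ with $G_r$.

Let $r\notin F$, and choose independent vectors $\xi_j\in E_{\delta_j}$. Since $\delta_j\in\Gamma$, Lemma 5 applies with $\tau=1/r$. It gives series $\phi_j$ on $\Gamma\cap[0,2\Lambda]$ with exponentially decaying coefficients, $\phi_j[0]=\xi_j$ and $\sigma(G_r\phi_j)\le\delta_j$. Lemma 1 gives the factorization. The factors are real-analytic on $\mathbb T^2$, and so are their inverses, because the determinants are constant.

Let $r\in F$, and suppose that $G_r$ is $AP$ factorable. Apply Lemma 2 with the relevant $t=\delta_j$, and restrict $\phi'$ to the coset $x+\Gamma$. Its support automatically lies in $I$. We obtain, for every $x$, the estimate excluded by Lemma 4. ∎

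## 5. Proof of Theorem B

Density in rank at most one and non-density in rank at least three are proved in [BRS, §2]. Let $\Gamma$ have rank two, and let $G\in GL_n(\mathcal B)$. We may assume that $G$ is a polynomial. Its spectrum then lies in a subgroup isomorphic to $\mathbb Z^2$, with generating characters $z,w$.

Let $\mathcal O$ be the algebra of real-analytic functions of $(z,w)\in\mathbb T^2$. By inverse closedness, $z^{\pm1}$ and $w^{\pm1}$ have spectral radius one in $\mathcal B$. So Fourier series of elements of $\mathcal O$ converge in $\mathcal B$. Also $\mathcal O=\mathcal O^++\mathcal O^-$.

**Reduction to monomial determinant.** Write
$$G=\exp(h)\operatorname{diag}(e_\chi,1,\dots,1)\,S,\qquad h\in\mathcal O,\quad S\in SL_n(\mathcal O).$$
The scalar $\exp h=\exp h_-\exp h_+$ does not affect factorability.

Since $\pi_1$ and $\pi_2$ of $SL_n(\mathbb C)$ vanish, $S$ is null-homotopic. By Gaussian elimination, a determinant-one matrix uniformly close to the identity is a product of elementary matrices, both over $C(\mathbb T^2)$ and over $\mathcal O$. Subdividing the homotopy writes $S$ as an elementary product over $C(\mathbb T^2)$. Approximating its factors by polynomials, and eliminating in the remaining error, writes $S$ as an elementary product over $\mathcal O$.

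Now truncate the Fourier series in each factor. This approximates $S$ in $\mathcal B$ by elements of $SL_n(\mathbb C[z^{\pm1},w^{\pm1}])$. It therefore suffices to show that, for $P\in GL_n(\mathbb C[z^{\pm1},w^{\pm1}])$, the matrix $P(rz,w)$ is $\mathcal O$-factorable for all but finitely many $r$. We can then let $r\to1$.

A linear order on $\mathbb Z^2$ either comes from an embedding in $\mathbb R$ or is lexicographic in some basis. The first case is Theorem A.

**The lexicographic case.** Let the exponent of $w$ be compared first, and put $\Bbbk=\mathbb C(z)$. The algebraic Birkhoff theorem [HM] gives $P=P_-DP_+$, where
$$P_+\in GL_n(\Bbbk[w]),\quad P_-\in GL_n(\Bbbk[w^{-1}]),\quad D=\operatorname{diag}(w^{m_j}),\quad m_1\le\dots\le m_n.$$
By the Euclidean algorithm, $P_+|_{w=0}=T_+U_+$ and $P_-|_{w=\infty}=U_-T_-$. Here $T_\pm$ are upper triangular over $\Bbbk$, $U_+\in GL_n(\mathbb C[z])$, and $U_-\in GL_n(\mathbb C[z^{-1}])$.

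Replace $z$ by $rz$, avoiding the finitely many $r$ for which one of these matrices or its inverse has a pole on $|z|=1$. Up to factors in $GL_n(\mathcal O^-)$ on the left and $GL_n(\mathcal O^+)$ on the right, $P$ is now the upper triangular matrix $T_-DT_+$.

Its diagonal blocks, grouped by equal $m_j$, have the form $w^mR(z)$ with $R$ rational. Apply classical Wiener–Hopf factorization to each block. We obtain an upper triangular matrix with diagonal $e_{\delta_1},\dots,e_{\delta_n}$, where $\delta_1\preceq\dots\preceq\delta_n$. For $i<j$, its $(i,j)$ entry can be written as $e_{\delta_i}g_++g_-e_{\delta_j}$ with $g_\pm\in\mathcal O^\pm$. Column and row operations remove these entries, one superdiagonal at a time.

**Canonical factorizations.** If $\det G$ has a continuous logarithm, the indices of nearby factorable matrices sum to zero. If they are not all zero, two of them satisfy $a\prec0\prec b$. The identity
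$$\begin{pmatrix}e_a&0\\ \varepsilon&e_b\end{pmatrix}=\begin{pmatrix}e_a&-1/\varepsilon\\ \varepsilon&0\end{pmatrix}\begin{pmatrix}1&0\\0&e_{a+b}\end{pmatrix}\begin{pmatrix}1&e_b/\varepsilon\\0&1\end{pmatrix}$$
shows that an arbitrarily small perturbation reduces the number of nonzero indices. Repeat until none is left. ∎

## 6. Trinomials: finite solutions and the case $\delta>0$

In Theorem C the numbers $\lambda$ and $a_2$ need not lie in $\Gamma=\mathbb Z\alpha+\mathbb Z\ell$, so Lemma 5 is not available. We count sign changes instead.

The map $G(x)\mapsto G(-x)^{-1}$ preserves factorability and partial indices, and replaces $f(x)$ by $-f(-x)$. This reflection also preserves $\delta,\kappa$ and $\tau$. So we assume $a_2\ge0$. Then $0\le a_2<\beta$.

### The recurrence

Let $|s|<\lambda$. Suppose that $\sigma(u)\subset[0,\lambda+s]$ and that $fu$ vanishes on $(s,\lambda)$. Put
$$\Phi(u)=\big(u,\ -e_{-\lambda}1_{[\lambda,\infty)}fu\big)^T.$$
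Then $\sigma(\Phi(u))\ge0$, $\sigma(G_f\Phi(u))\le s$, and $\Phi(u)[0]=(u[0],-(fu)[\lambda])^T$.

Take $s=-t\le0$. Choose a homomorphism $\psi:\mathbb R\to\mathbb C^*$ with $\psi(\alpha)=c_3/c_2$ and $\psi(\beta)=-c_2/c_1$, and write $u[y]=\psi(y)v(y)$. The conditions on $u$ become
$$v=0\text{ off }I,\qquad v(y)=v(y+\beta)-v(y-\alpha)\quad(y\in J),\tag{5}$$
where $I$ has endpoints $0,\ \lambda-t$ and $J$ has endpoints $-t-a_2,\ \lambda-a_2$.

We use three endpoint conventions. In the *closed* system, used only for $t>0$, $I$ is closed and $J$ is open. In the two *half-open* systems, both intervals have the form $(a,b]$, or both have the form $[a,b)$.

The system splits over the cosets $x+\Gamma$, and it suffices to consider real solutions. An equation in column $k+1$ involves only $v_k$ and $v_{k+1}$. A site $x+i\alpha-j\beta$ of column $k=i+j$ in the strip has $i=k\beta/\ell+O(1)$ and $j=k\alpha/\ell+O(1)$. Hence
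$$|\psi|\asymp\tau^{-k}\quad\text{on column }k.\tag{6}$$

If the closed system has a nonzero finitely supported solution, then the extreme frequencies of $fu$ show that $t\le\min(-a_1,a_3)$. We therefore consider only such $t$. For them,
$$J\subset I+[-\beta,\alpha].$$

Let $d_k$ and $n_k$ be the numbers of sites of column $k$ in $I$ and in $J$. They count unknowns and equations. A *cone* is a set $C=\{y_0+i\alpha-j\beta:i,j\in\mathbb Z_{\ge0}\}$. Let $d_k^C,n_k^C$ be the same counts within $C$, and put
$$b(C,m)=\sum_{k\le m}n_k^C-\sum_{k<m}d_k^C.$$
If $y_0$ lies in column $k_0$, $N=m-1-k_0\ge0$ and $x'=y_0-Na_2$, then
$$b(C,m)=h_{N+1}(x',J+a_2)-h_N(x',I).\tag{7}$$

### Sign changes

For a real vector $\xi$, let $s(\xi)$ be the greatest length of a subsequence of nonzero entries with alternating signs. Put $s(0)=0$.

Let $y_1<\dots<y_d$ be the sites of column $k$ in $I$. Let $w$ be the vector
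$$\big(v(y_1),\ v(y_2)-v(y_1),\ \dots,\ v(y_d)-v(y_{d-1}),\ -v(y_d)\big),$$
placed at the sites $y_1-\beta,\ y_1+\alpha,\dots,y_d+\alpha$ of column $k+1$.

**Lemma 6.** *If $v_k\ne0$ and (5) holds in column $k+1$, then*
$$s(v_{k+1})\ge s(v_k)+n_{k+1}-d_k.$$
*If equality holds, then $v_k$ has no block of zeros flanked by equal signs, and each end entry of $w$ lying outside $J$ is nonzero. If $v_k$ is supported in a cone $C$, the inequality also holds with $n^C_{k+1}$ and $d^C_k$.*

*Proof.* Consider the maximal runs of consecutive positive entries, or consecutive negative entries, of $v_k$. The difference entering a run has the sign of the run, and the difference leaving it has the opposite sign. Counting the sign changes among these differences gives
$$s(w)\ge s(v_k)+1+2g,$$
where $g$ is the number of zero blocks flanked by equal signs.

Since $J\subset I+[-\beta,\alpha]$, every site of column $k+1$ in $J$ is a site of $w$. So $w|_J$ is obtained by deleting $d_k+1-n_{k+1}$ entries from the ends of $w$. Each deletion lowers $s$ by at most one, and does not lower it if the entry is zero. By (5), $s(v_{k+1})\ge s(w|_J)$. This proves the first two assertions.

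For a cone, put $i=k-k_0$. The same argument applies to the intervals $I\cap[y_0-i\beta,y_0+i\alpha]$ and $J\cap[y_0-(i+1)\beta,y_0+(i+1)\alpha]$, which satisfy the same inclusion. ∎

Call a point of $I\setminus J$ a *source*. Sources lie in $[\lambda-a_2,\lambda]$, an interval of length less than $\ell$. So a column contains at most one source, and it is then the top site in $I$.

Suppose that a solution $v$ has a first nonzero column $k_0$. By (5), $v_{k_0}$ is supported at a source $y_0$. Let $C$ be the cone with apex $y_0$. In later columns, the sites outside $C$ are at distance at least $\ell$ from $y_0$. So $C$ contains all later sources, and by induction $v$ is supported in $C$. Since $n^C_{k_0}=0$, Lemma 6 gives
$$s(v_m)\ge1+b(C,m)\qquad\text{if }m\ge k_0\text{ and }v_k\ne0\text{ for }k_0\le k<m.\tag{8}$$

**Lemma 7.** *System (5) has a nonzero finitely supported solution if and only if $b(C,m)<0$ for some $C$ and $m$.*

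*Proof.* Given such a solution, apply (8) at the first zero column after $k_0$. Conversely, suppose that $b(C,m)<0$. Then the unknowns in $C$ in columns $k<m$ outnumber the equations in which they occur. ∎

By (7), $\delta$ is therefore the supremum of the $t>0$ for which the closed system has a nonzero finite solution. A finite solution of a half-open system at $t$ gives, after a small translation, a solution of the closed system at some larger $t$. Hence, whether or not $\delta$ is zero,
$$\text{the half-open systems at }t=\delta\text{ have no nonzero finite solutions.}\tag{9}$$

We also need the operator
$$Tu=1_{(\delta,\lambda]}fu,\qquad\sigma(u)\subset(0,\lambda+\delta].$$
Under the pairing $(uu')[\lambda]$, its transpose is $u'\mapsto1_{[-\delta,\lambda)}fu'$ on series supported in $[0,\lambda-\delta)$. This is a half-open system at $t=\delta$.

Suppose that $T$ is surjective on finite series, or on summable series. Given $\xi\in\mathbb C^2$, solve $Tu=-\xi_11_{(\delta,\lambda]}f-\xi_2e_\lambda$. Then $\phi=\Phi(\xi_1+u)$ is finite, or summable, and
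$$\phi[0]=\xi,\qquad\sigma(\phi)\ge0,\qquad\sigma(G_f\phi)\le\delta.\tag{10}$$

### The factorization when $\delta>0$

The mean of $n_{k+1}-d_k$ over the circle is $2t/\ell$. Use uniform equidistribution, Lemma 6 and the bound $s(v_k)\le\lambda/\ell+1$. They show that runs of consecutive nonzero columns of a solution have bounded length, uniformly for $t\ge\delta/2$. Each maximal run is itself a solution. This has two consequences.

First, by (8), only bounded $N$ are needed in the definition of $\delta$. For fixed $N$ the defining inequality is a closed condition on $(x,t)$, and it forces $x$ to be bounded. So the supremum is attained, and the closed system at $t=\delta$ has a nonzero polynomial solution $u$. The vector $\phi_1=\Phi(u)$ satisfies $\sigma(G_f\phi_1)\le-\delta$. Also $\phi_1[0]\neq0$, since otherwise $u$ would contradict (9).

Second, by (9), the half-open systems at $t=\delta$ have no nonzero formal solutions at all. By algebraic duality, $T$ is surjective on finite series. So (10) gives a polynomial $\phi_2$ with $\phi_2[0]$ independent of $\phi_1[0]$.

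Lemma 1 now gives an $APP$ factorization with partial indices $\pm\delta$.

## 7. Trinomials: the case $\delta=0$

Take $t=0$ and apply Section 3 to the half-open system, with states $z_k=v_k$. We work over $\mathbb R$, and the blocks of length $p$ may start at any column.

By (9), $W_j^0=0$, and a solution on a finite range of columns is determined by its two end columns. So for each $\omega\in\Omega$ the space $\mathcal S_\omega$ of solutions has dimension $\rho$, and a solution is determined by any one column. The transfer maps $v_k\mapsto v_{k+1}$ on solutions are invertible and locally constant in $\omega$.

### Step 1: $\rho=\kappa$

Let $\mu_k^-$ be the dimension of the space of solutions on the columns $\le k$ that vanish far to the left. Define $\mu_k^+$ similarly, using the columns $\ge k$ and the equations in the columns $>k$.

By (P1) and (9), such solutions vanish at distance $p$ from column $k$ and are determined by $v_k$. Thus $\mu_k^-$ and $\mu_k^+$ are locally constant in $\omega$. They are the dimensions of the multivalued part and of the kernel of any composition of length at least $p$ that ends or starts, respectively, at $k$.

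The equations (5) are linearly independent, because the transposed system is half-open and (9) applies to it. Counting solutions on the columns $j,\dots,m$, where $m-j\ge p$, gives
$$\rho+\mu_j^++\mu_m^-=\sum_{k=j}^md_k-\sum_{k=j+1}^mn_k.$$
Varying $j$ and $m$, we obtain
$$\mu^+_{k+1}-\mu^+_k=n_{k+1}-d_k,\qquad \mu_k^--\mu_{k-1}^-=d_k-n_k,\qquad d_k=\mu_k^-+\rho+\mu_k^+.\tag{11}$$
By Lemma 6, the quantity
$$V_k(v)=s(v_k)-\mu_k^+$$
satisfies $V_{k+1}\ge V_k$ whenever $v_k\ne0$.

The function $\mu^+$ vanishes somewhere. Indeed, suppose that $\mu_0^+>0$. In a space of vectors of dimension $\mu_0^+$, some $\mu_0^+$ coordinates can be prescribed freely. So there is a solution on $k\ge0$, vanishing far to the right, with $V_0\ge0$. At its first zero column we get $-\mu_k^+\ge0$. By minimality, $\mu_m^+=0$ for arbitrarily large $m$ along every orbit.

*Proof that $\kappa\ge\rho$.* By (7), each number in the definition of $\kappa$ is some $b(C,m)$ with $d_m^C=d_m$. Counting the unknowns and equations in $C$ gives
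$$\mu_m^-\ge\sum_{k\le m}(d_k^C-n_k^C)=d_m-b(C,m).$$
So $b(C,m)\ge\rho$ by (11).

*Proof that $\kappa\le\rho$.* We first find a cone $C$ that contains all sources in the columns $k>0$ and satisfies
$$\sum_{k\le m}(d_k^C-n_k^C)\ge\mu_m^-\tag{12}$$
for $m=0$. If $a_2=0$, then $I=J$, there are no sources and $\mu^-=0$, so any cone will do.

If $a_2>0$, choose $x$ so that column $0$ contains a source. Then $\mu_0^-\ge1$. Choose a nonzero solution on $k\le0$ that vanishes far to the left and at the top $\mu_0^--1$ sites of column $0$. Let $C$ be its cone. The sites of $C\cap I$ in column $0$ are the top $d_0^C$ sites. So (8) and (9) give
$$d_0^C-\mu_0^-+1\ge s(v_0)\ge1+b(C,0),$$
which is (12) for $m=0$.

In the columns $k>0$ we have $I\setminus C\subset J$, so $d_k^C-n_k^C\ge d_k-n_k$. By (11), inequality (12) then holds for all $m\ge0$. Hence
$$b(C,m)\le d_m-\mu_m^-=\rho+\mu_m^+.$$
For large $m$, the number $b(C,m)$ occurs in the definition of $\kappa$. Choosing such an $m$ with $\mu_m^+=0$ gives $\kappa\le\rho$.

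### Step 2: the radii are distinct and growth is uniform

The idea of obtaining invariant bundles from a monotone zero count comes from the theory of parabolic equations [CLM]. Assume $\rho\ge1$, and let
$$\mathcal X=\{(\omega,v):v\in\mathcal S_\omega,\ |v_0|=1\}.$$
This space is compact. The column shift, followed by normalization, acts on it as a homeomorphism. The functions $V_k$ are lower semicontinuous, nondecreasing in $k$, and take values in a fixed finite set. Let $V_{\pm\infty}$ be their limits. Call a solution *pure of level $j$* if $V_k=j$ for all $k$.

**Lemma 8.** *Given $(\omega,v)\in\mathcal X$, there are arbitrarily large positive and negative $k$ for which $V_k$ is constant in a neighbourhood of $(\omega,v)$.*

*Proof.* Consider a half-line of indices on which $V_k(v)$ is constant. Equality holds there in Lemma 6, so no zero block is flanked by equal signs.

The inner sites $y_i+\alpha=y_{i+1}-\beta$ of $w$ lie in $I\cap J$. A block of two or more zeros flanked by opposite signs would therefore produce, in $v_{k+1}$, a zero block flanked by equal signs. So such blocks do not occur either, except possibly near the end of the half-line.

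Suppose that the top entry $v(y_d)$ is zero. By the equality case, $y_d+\alpha\in J$. This point is then the top site in $I$ of the next column, and $v$ vanishes there too. This cannot continue for more than $\lambda/\alpha$ steps. So top entries are nonzero away from the end of the half-line.

Call a column *marked* if it meets $(0,-a_1)$. Marked columns occur with bounded gaps. In a marked column $y_1-\beta\notin J$, so the bottom entry is nonzero.

Thus, in marked columns far enough along the half-line, $v_k$ has nonzero end entries and each zero lies between entries of opposite signs. The function $s$ is locally constant at such a vector. ∎

Lemma 8 shows that the invariant sets
$$\mathcal U_j=\{V_{-\infty}\ge j\}\subset\mathcal X$$
are closed. It also shows that if $V_k(v^{(i)})=j$ for $|k|\le i$, then every limit of the $v^{(i)}$ in $\mathcal X$ is pure of level $j$.

*There are pure solutions of $\rho$ different levels.* Choose $\rho-1$ marked columns far apart, and a nonzero solution whose bottom entries vanish in all of them. By Lemma 6, $V$ increases strictly after each of these columns. Since $V$ is monotone with values in a fixed finite set, it has $\rho$ long intervals of constancy with different values. Let the spacing tend to infinity, recentre on each interval, and pass to limits. This gives pure solutions of $\rho$ different levels.

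The pure solutions of a given level form a compact invariant set. By minimality, each of these $\rho$ levels occurs over every $\omega$.

*The fibres of $\mathcal U_j$ are unit spheres of subspaces.* We use an argument of Salamon and Zehnder [SZ]. Let $L\subset\mathcal S_\omega$ be a plane. Let $v$ be a boundary point of $\mathcal U_j$ in the circle $\mathbb PL$, and let $v'\in L$ be independent of $v$. We claim that
$$|v_k|/|v'_k|\to0\qquad(k\to-\infty).\tag{13}$$
Otherwise $|v'_k|\le C|v_k|$ along a sequence $k\to-\infty$. The compact invariant set $\mathcal U_j$ lies in the open set $\{V_0\ge j\}$. So for all small $|\theta|$ we have $V_k(v+\theta v')\ge j$ along this sequence. Then $V_{-\infty}(v+\theta v')\ge j$, which contradicts the choice of $v$.

By (13), there is at most one boundary point. So $\mathcal U_j\cap\mathbb PL$ is empty, a point, or the whole circle. This proves that the fibres define subspaces. It also proves that (13) holds whenever $v\in\mathcal U_j$ and $v'\notin\mathcal U_j$.

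*Uniform growth.* The dimension of these subspaces is upper semicontinuous and invariant, hence constant by minimality. As $\mathcal U_j$ is closed, they depend continuously on $\omega$. The $\rho$ levels therefore give a complete continuous invariant flag in $\mathcal S_\omega$.

On each quotient line of the flag, the logarithmic growth is a Birkhoff sum of a continuous function. By unique ergodicity, the growth is $r_i^ke^{o(|k|)}$ as $k\to\pm\infty$, for every $\omega$. The cocycle is triangular, so $r_1,\dots,r_\rho$ are its radii, with multiplicity. Projecting a solution to the highest quotient in which it is nonzero, we find:
$$\text{if }v\ne0\text{ and }\tau^{-k}v_k\text{ is bounded, then }\tau\in\{r_1,\dots,r_\rho\}.\tag{14}$$

*Distinctness.* Consider the compact invariant set of normalized pairs $(v,v')$ of pure solutions over the same $\omega$, of levels $j>j'$. By (13), each pair has some $k<0$ with $|v_k|/|v_k'|<1/2$. By compactness, $|k|$ can be bounded uniformly. Iterating shows that the convergence in (13) is exponential. At an Oseledets regular point, the $\rho$ pure solutions thus have $\rho$ different backward exponents. Hence the radii are distinct, and we number them in decreasing order.

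### Step 3: end of the proof of Theorem C

Suppose that $\tau\notin\{r_1,\dots,r_\kappa\}$. By (6) and (14), the transpose of $T$ has no nonzero bounded null vector over any point of $\Omega$. By the compactness principle, $T$ is surjective on summable series. Then (10) and Lemma 1 give a canonical $APW$ factorization.

If $\kappa=0$, the transpose has no nonzero formal null vectors. So $T$ is surjective on finite series, and the factors are polynomials.

Suppose that $\tau=r_i$ and that $G_f$ is $AP$ factorable. For a square-summable $u$ on $(0,\lambda]\cap(x+\Gamma)$, apply Lemma 2 with $t=0$ and
$$\phi=\big(u,\ -e_{-\lambda}1_{(\lambda,\infty)}fu\big)^T.$$
Let $u'$ be the first component of $\phi'$, restricted to $x+\Gamma$. It is supported in $(0,\lambda]$, and
$$1_{(0,\lambda]}fu'=0,\qquad\|u-u'\|_2\le C\|1_{(0,\lambda]}fu\|_2.$$
In view of (6), this contradicts Lemma 4.

For any homomorphism $\psi:\mathbb R\to\mathbb C^*$, the automorphism $e_t\mapsto\psi(t)e_t$ preserves $APP$ factorizations. Together with constant diagonal scalings, these automorphisms carry $(c_1,c_2,c_3)$ to any other triple of nonzero coefficients. So if $\kappa>0$, no triple admits an $APP$ factorization. This proves part 2.

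It remains to prove the last assertion of part 1. Suppose that $\delta=0$, and choose non-exceptional coefficients. The column $\Phi(u)$ of $G_+$ with $\Phi(u)[0]=(1,0)^T$ can be constructed with $\sigma(u)\subset\Gamma$. The corresponding column of $G_-$ is
$$\big(e_{-\lambda}u,\ 1_{(-\infty,\lambda)}fu\big)^T.$$
Its coefficient at $0$ is nonzero, because $G_-[0]$ is invertible. Hence $\lambda\in\Gamma$ or $a_2\in\Gamma$. ∎

## 8. Remarks

**Kernels.** In part 1 of Theorem C, the factorization gives
$$\ker T_{G_f}=K_{e_\delta}\,\Phi(u),\qquad \ker A_f=K_{e_\delta}\,u,$$
where the polynomial $u$ solves the finite linear system of Section 6. This gives the scalar-type description of [CP] for all such trinomials.

**The first radii.** Let $a_2=0$. If $\lambda=\ell$, each column has one site and $v_{k+1}=\pm v_k$. So $r_1=1$, which is the Karlovich–Spitkovsky criterion. If $\lambda=2\ell$, then $r_1=1/r_2$ is the growth rate of the Sturmian product of $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ with frequencies $\alpha/\ell$ and $\beta/\ell$.

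**Theorem A fails for three frequencies, even for $G_f$.** Let $\lambda=1$, and let $a,b\in(0,1)$ with $1,a,b$ rationally independent. Take
$$f=1+r(e_a+e_{a-1})+e_b+e_{b-1}.$$
Then $A_f$ is a combination of rotations of $L^2(\mathbb R/\mathbb Z)$. It is normal, with eigenvalues $1+re^{2\pi ika}+e^{2\pi ikb}$, $k\in\mathbb Z$. For every $r\in(0,2)$ the nonzero eigenvalues accumulate at $0$. So the range is not closed, and $G_f$ is not factorable.
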